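# Relativistic and Neutrino Mass Effects in Muon Capture from the Standard Nuclear Response

Claude

*Autonomous unpublished manuscript*

**Abstract**

Nuclear muon capture is considered with a left-handed neutrino of arbitrary mass and a Dirac muon bound to an extended nucleus. The contribution of the small muon component to the multipole amplitudes is shown to be a first-order differential operator in the neutrino momentum, acting on the standard amplitudes. This reduction is exact in $\alpha Z$ and holds for any nuclear current and any nuclear spins. The leading relativistic correction to partial and inclusive rates is then expressed through the five ordinary response functions. Its remainder is bounded to all orders, and it is shown that in general no formula in these five functions can remove it. The correction is governed by an energy which stays below 8 MeV for any $Z$. As an example, an allowed transition is solved exactly. The relativistic effect does not cancel in the ratio of amplitudes that determines the recoil asymmetry and polarization.

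## 1. Introduction

Oscillation experiments have established that neutrinos are massive, and tritium decay limits the mass of the light states to 0.45 eV [1]. Heavier states with a small active admixture are still being sought, also in the MeV range [2].

Muon capture was proposed as a probe of such states in ref. [3]. Its observables with a massive neutrino were calculated in refs. [4,5]. Ciechanowicz, Oziewicz and Popov [6] added the small component $F(r)$ of the muon wave function, which can compete with the mass effect. Their amplitudes contain additional nuclear matrix elements. The two effects were compared qualitatively, with the point-nucleus ratio of small to large component, $F/G\simeq-\alpha Z/2$.

Later work has also treated the small component as a source of new nuclear input. Zinner, Langanke and Vogel [7] introduced four new families of tensor operators for it. Additional operators appear for the same reason in the theory of $\mu\to e$ conversion [8]. The ab initio partial rates of ref. [9] neglect $F$. So does the quantum Monte Carlo calculation of ref. [10], where the inclusive rate is obtained from five response functions and individual amplitudes are not available.

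We show here that the momentum dependence of the standard quantities already contains the relativistic effect. The results are:

- an exact formula, eqs. (13) and (14), for the amplitudes with a Dirac muon;
- bounds on $F/G$ for every spherical charge distribution, eqs. (17)–(19);
- a formula, eq. (24), for the correction to any partial or inclusive rate in terms of the five response functions, with the error bound (25).

Related ideas are known in beta decay. There, Coulomb corrections have been obtained by folding nuclear form factors with the electron wave function [11] and by expanding in radial moments [12]. To our knowledge, neither the closed operator (14) nor the relation (24) has been given before.

## 2. Effective Hamiltonian and reduction of the multipole expansion

The transition $\mu^-+(A,Z)_{J_i}\to(A,Z-1)_{J_f}+\nu$ is described by

$$H=\frac{\mathcal G}{\sqrt2}\int d^3r\,\bar\Psi_\nu\gamma_\lambda(1-\gamma_5)\Psi_\mu\,J^\lambda(\mathbf r),\tag{1}$$

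where $\mathcal G=G_F\cos\theta_C$, multiplied if necessary by a neutrino mixing element. The nucleus is static. For an energy release $Q$, the neutrino has momentum $q=\sqrt{Q^2-m_\nu^2}$ and velocity $\beta=q/Q$.

The transition density $J^\lambda(\mathbf r)$ may contain induced and many-body terms. We assume only that it is rotationally covariant and that its moments exist. The symbol $\overline\sum$ denotes the average over $M_i$ and the sum over $M_f$.

The $1s$ muon has energy $m_\mu-B$ in the potential $-U(r)$. In the Dirac representation,

$$\Psi_\mu=\begin{pmatrix}G(r)\,\chi_\mu\\-iF(r)\,\boldsymbol\sigma\cdot\hat{\mathbf r}\,\chi_\mu\end{pmatrix},\qquad\int(G^2+F^2)\,d^3r=1,\tag{2}$$

$$G'=(2m_\mu-B+U)F,\qquad(r^2F)'=-(U-B)\,r^2G.\tag{3}$$

For bispinors with upper and lower parts $a$ and $b$, the integrand of (1) equals $(a_\nu-b_\nu)^\dagger\mathcal J(a_\mu-b_\mu)$, where $\mathcal J=J^0+\boldsymbol\sigma\cdot\mathbf J$. A neutrino of helicity $h=\pm\frac12$ has $a_\nu-b_\nu=\sqrt{1-2h\beta}\,\chi_he^{i\mathbf q\cdot\mathbf r}$. Therefore

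$$\langle f,\mathbf qh|H|i,\mu\rangle=\frac{\mathcal G}{\sqrt2}\sqrt{1-2h\beta}\;\chi_h^\dagger A(\mathbf q)\chi_\mu,\tag{4}$$

$$A(\mathbf q)=\int d^3r\,e^{-i\mathbf q\cdot\mathbf r}\,\mathcal J(\mathbf r)\,(G+iF\boldsymbol\sigma\cdot\hat{\mathbf r}).\tag{5}$$

The mass factor in (4) is that of refs. [4,6].

For a radial weight $v(r)$, define the amplitude without a small component,

$$K[v](\mathbf q)=\int d^3r\,e^{-i\mathbf q\cdot\mathbf r}\,v(r)\,\mathcal J(\mathbf r).\tag{6}$$

Put $f=-F/r$ and $\partial_j=\partial/\partial q_j$. Since $\partial_j$ brings down $-ir_j$,

$$A=K[G]+\partial_jK[f]\,\sigma_j.\tag{7}$$

The derivative in (7) involves all directions of $\mathbf q$. We now reduce it to a derivative in $q$ alone. Expand the dependence on the nuclear spin projections as

$$K_{M_fM_i}=\sum_{LM}\sqrt{\frac{(2J_i+1)(2L+1)}{2J_f+1}}\;\langle J_iM_i\,LM|J_fM_f\rangle\,K_{LM},\tag{8}$$

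and set $K_L=\sum_M|LM\rangle K_{LM}$, with Condon–Shortley phases. For $\mathbf q=q\hat{\mathbf z}$, conservation of the angular momentum along $z$ gives

$$K_L[v]\,|\mu\rangle=\sum_hT_L^{h\mu}[v](q)\;|h\rangle\,|L,\mu-h\rangle.\tag{9}$$

These are the standard amplitudes [13], with $v$ inserted in the radial integral. The non-flip amplitudes $T^{hh}_L$ are the sum and difference of the Coulomb and longitudinal multipoles. The flip amplitudes $T_L^{h,-h}$ are formed in the same way from the electric and magnetic multipoles, and are absent for $L=0$.

We write $T_L^{h\mu}$, without a bracket, for the amplitudes of the full matrix $A$. With $\Pi_h=\frac12+h\,\boldsymbol\sigma\cdot\hat{\mathbf q}$, the normalization in (8) gives

$$\lambda_h\equiv\overline\sum\,\mathrm{Tr}\,(\Pi_hAA^\dagger)=\sum_{L,\mu}|T_L^{h\mu}|^2.\tag{10}$$

Let $\mathbf I$ be the sum of the neutrino spin and the angular momentum acting on $|LM\rangle$. A rotation of $\mathbf q$ acts on $K_L$ from the left through $\mathbf I$, and from the right through the muon spin. Infinitesimal rotations about the $y$ and $x$ axes give, at $\mathbf q=q\hat{\mathbf z}$,

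$$q\,\partial_xK_L=-i\left(I_yK_L-\tfrac12K_L\sigma_y\right),\qquad q\,\partial_yK_L=i\left(I_xK_L-\tfrac12K_L\sigma_x\right).\tag{11}$$

With $I_\pm=I_x\pm iI_y$ and $\sigma_\pm=\frac12(\sigma_x\pm i\sigma_y)$, it follows that

$$\partial_jK_L\,\sigma_j=\Big(\partial_q+\frac1q\Big)K_L\sigma_z+\frac1q\big(I_-K_L\sigma_+-I_+K_L\sigma_-\big).\tag{12}$$

The ladder terms are read off from (9). Writing $\ell=\sqrt{L(L+1)}$,

$$I_+K_L|-\rangle=(T^{--}+\ell T^{+-})\,|+\rangle|L0\rangle+\ell T^{--}\,|-\rangle|L1\rangle,$$

$$I_-K_L|+\rangle=(T^{++}+\ell T^{-+})\,|-\rangle|L0\rangle+\ell T^{++}\,|+\rangle|L,-1\rangle.$$

Inserting these in (12) and (7), we obtain the exact multipole amplitudes:

$$\boxed{\;T_L=T_L[G]+D\,T_L[-F/r]\;}\tag{13}$$

where the operator $D$ is

$$\begin{aligned}(DT)^{hh}&=2h\left[\Big(\partial_q+\frac1q\Big)T^{hh}-\frac{T^{-h,-h}+\ell\,T^{h,-h}}{q}\right],\\(DT)^{h,-h}&=-2h\left[\Big(\partial_q+\frac1q\Big)T^{h,-h}-\frac{\ell\,T^{hh}}{q}\right].\end{aligned}\tag{14}$$

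The nuclear states are held fixed in the derivative. The operator $D$ is diagonal in $L$. It does not depend on $Z$, on $m_\nu$, on the nuclear spins or on the current. Thus the small component needs only the usual Coulomb, longitudinal, electric and magnetic operators, evaluated near the physical momentum.

The radial weights can be eliminated as well. From $\partial_j\partial_kK\,\sigma_j\sigma_k=\nabla_q^2K$ we have

$$T_L[r^2v]=-D^2\,T_L[v].\tag{15}$$

Suppose that polynomials $p(r^2)$ and $s(r^2)$ approximate $G$ and $f$ over the nucleus. Then $T_L\simeq[\,p(-D^2)+D\,s(-D^2)\,]\,T_L[1]$. For a current of bounded support, the error tends to zero with the uniform error of the polynomials. The unweighted nuclear form factors therefore determine the relativistic amplitudes completely.

## 3. Relativistic muon and massive neutrino

Following ref. [6], we abbreviate the relativistic muon effect as RLMU and the neutrino mass effect as NEMA. To compare them, we need the ratio $y=-F/G$ inside a real nucleus.

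Let $U$ be the Coulomb potential of a spherical charge density with $0\le\rho\le\rho_{\max}$ and $\int\rho\,d^3r=Z$. The $1s$ state has $G>0$, and we take $0<B<m_\mu$. Eqs. (3) give

$$y'+\frac{2y}{r}=U-B+(2m_\mu-B+U)\,y^2,\qquad y(0)=0.\tag{16}$$

Let $\bar U(r)=3r^{-3}\int_0^rs^2U(s)\,ds$ be the mean potential in the ball of radius $r$. We shall prove that, for all $r>0$,

$$0<y\le y_\infty\equiv\sqrt{\frac{B}{2m_\mu-B}},\tag{17}$$

$$\frac{\bar U(r)-B}{3}\le\frac yr\le(1+y_\infty^2)\,\frac{\bar U(r)}{3},\tag{18}$$

$$\frac yr\le\kappa_*\equiv\frac{\sqrt{4\pi\alpha\,m_\mu\,\rho_{\max}/3}}{2m_\mu-B}.\tag{19}$$

The upper bounds in (17) and (18) become equalities for a point nucleus.

*Proof of (17).* The function $r^2F$ vanishes at zero and at infinity. By (3), its derivative changes sign once, from negative to positive, because $U$ is nonincreasing. Hence $F<0$ and $y>0$.

The difference $\delta=y-y_\infty$ obeys

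$$\delta'=k(r)+\Big[(2m_\mu-B+U)(2y_\infty+\delta)-\frac2r\Big]\delta,\qquad k=(1+y_\infty^2)U-\frac{2y_\infty}{r}.$$

The product $rk$ is nondecreasing, since $(rU)'=4\pi\alpha\int_r^\infty s\rho\,ds\ge0$.

Suppose that $\delta(r_2)>0$, and let $r_1$ be the last zero of $\delta$ before $r_2$. Then $k(r_1)=\delta'(r_1)\ge0$, so $k\ge0$ for all $r\ge r_1$. Consequently $\delta$ stays positive beyond $r_2$, and for large $r$ it satisfies $\delta'\ge(2m_\mu-B)\delta^2$. It therefore diverges at a finite radius, which contradicts $G>0$.

*Proof of (18).* By (17), the right side of (16) lies between $U-B$ and $(1+y_\infty^2)U$. Multiply by $r^2$ and integrate from zero.

*Proof of (19).* Put $\eta=y/r$ and $\zeta=r^4\eta'$. Eq. (16) reads $\zeta=r^3[\,U-B+(2m_\mu-B+U)y^2-3\eta\,]$. Differentiation gives

$$\zeta'=2(2m_\mu-B+U)\,y\,\zeta+r^4\Big[2(2m_\mu-B+U)\,\eta^2+(1+y^2)\frac{U'}{r}\Big].$$

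Gauss's law gives $-U'/r\le4\pi\alpha\rho_{\max}/3$. Together with (17), this makes the bracket positive wherever $\eta>\kappa_*$.

The function $\eta$ is continuous on $[0,\infty)$ and tends to zero, so it has a maximum. There $\zeta=0$, also if the maximum is at $r=0$. If the maximum exceeded $\kappa_*$, then $\zeta$ would be positive just to its right and $\eta$ would increase further. This contradiction proves (19).

Thus $F/G$ grows linearly from the origin, with slope $-\kappa_0$, where $\kappa_0=(U(0)-B)/3$. For $\rho_{\max}\le0.1\ \mathrm{fm}^{-3}$ and $B\le13$ MeV, eq. (19) gives $y/r<8$ MeV, whatever the value of $Z$.

For any constant $\kappa$, we may replace $f$ by $\kappa G$ in (13). The omitted part of $A$ is (5) with the last factor replaced by $-i(y-\kappa r)G\,\boldsymbol\sigma\cdot\hat{\mathbf r}$. Since $\boldsymbol\sigma\cdot\hat{\mathbf r}$ is unitary, the triangle inequality gives

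$$\Big(\sum_{L,h,\mu}\big|T_L^{h\mu}-\big((1+\kappa D)T_L[G]\big)^{h\mu}\big|^2\Big)^{1/2}\le\int d^3r\,|y-\kappa r|\,G\,\Big(\overline\sum\,\mathrm{Tr}\,\mathcal J\mathcal J^\dagger\Big)^{1/2}.\tag{20}$$

In this form RLMU is obtained from the amplitudes of a calculation that neglected $F$.

Apart from the factor in (4), the neutrino mass enters only through the argument $q$:

$$T(q)=T(Q)-\frac{m_\nu^2}{2Q}\,T'(Q)+O(m_\nu^4).\tag{21}$$

The global factor $1+m_\nu^2/2q^2$ estimated in ref. [6] corresponds to $T\propto1/q$. It results from integrating a Bessel function without the nuclear transition density. The true coefficient is the logarithmic slope of the amplitude, which can have either sign.

Both effects are now derivatives of the same functions. NEMA shifts the argument of every amplitude by $-m_\nu^2/2Q$. RLMU shifts that of $T^{h\mu}$ by $2\mu\kappa$, and also mixes the amplitudes at order $\kappa/q$. The two shifts have equal size at $m_\nu^2=2\kappa Q$.

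For $^{12}$C, take a uniform sphere with $R=3.19$ fm, $B=0.10$ MeV and $Q=91.4$ MeV. Eq. (18) gives $1.04<y/r<1.36$ MeV inside the nucleus. The corresponding neutrino mass is about 15 MeV.

## 4. Observables in muon capture

We begin with the rate, for a spinless target or a statistical population of the hyperfine levels. Eqs. (4) and (10) give

$$\Lambda=\frac{\mathcal G^2}{4\pi}\,qQ\sum_h(1-2h\beta)\,\lambda_h(q).\tag{22}$$

From now on, $\overline\sum$ may also run over all final states of a given excitation energy. Total rates follow by summing or integrating (22) over that energy.

Write $G=w\cos\theta$ and $F=-w\sin\theta$, so that $w^2=G^2+F^2$ and $\tan\theta=y$. For $\mathbf q=q\hat{\mathbf z}$, define five response functions with the weight $w$:

$$R_{h\mu}=\overline\sum\,|K_{h\mu}[w]|^2,\qquad R_\times=\mathrm{Re}\,\overline\sum\,K_{++}[w]\,K_{--}^*[w].\tag{23}$$

For every $\kappa\ge0$, we shall show that

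$$\boxed{\;\lambda_h=R_{h+}+R_{h-}+\kappa\Big[\Big(\partial_q+\frac2q\Big)(R_{h+}-R_{h-})-\frac{4h}{q}R_\times\Big]+e_h\;}\tag{24}$$

where the derivative is taken at fixed excitation energy. The remainder satisfies

$$|e_h|\le\int d^3r\,d^3r'\;\epsilon\big(\max(r,r')\big)\,|\mathbf r-\mathbf r'|\;w(r)w(r')\,\|C_h(\mathbf r,\mathbf r')\|_1,\tag{25}$$

$$\epsilon(a)=\max_{r\le a}|\theta'(r)-\kappa|+2\kappa\max_{r\le a}\theta(r).\tag{26}$$

Here $C_h=\overline\sum\mathcal J(\mathbf r')^\dagger\Pi_h\mathcal J(\mathbf r)$ is the current correlation, and $\|\cdot\|_1$ is the trace norm of a $2\times2$ matrix. The bound includes all orders in $\alpha Z$.

*Proof of (24)–(26).* The last factor in (5) is $w\,\Omega$, where $\Omega(\mathbf r)=\exp(-i\theta\,\boldsymbol\sigma\cdot\hat{\mathbf r})$ is a local spin rotation. Hence

$$\lambda_h=\int d^3r\,d^3r'\,e^{-i\mathbf q\cdot(\mathbf r-\mathbf r')}\,w(r)w(r')\,\mathrm{Tr}\big[\Omega(\mathbf r)\Omega(\mathbf r')^\dagger C_h\big].$$

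For a unit vector $\mathbf n=n_r\hat{\mathbf r}+\mathbf n_\perp$,

$$\mathbf n\cdot\nabla\Omega+i\kappa\,\boldsymbol\sigma\cdot\mathbf n=-n_r\theta'\sin\theta-in_r(\theta'\cos\theta-\kappa)\,\boldsymbol\sigma\cdot\hat{\mathbf r}-i\Big(\frac{\sin\theta}{r}-\kappa\Big)\boldsymbol\sigma\cdot\mathbf n_\perp.$$

The squared operator norm of this matrix is $n_r^2|\theta'e^{i\theta}-\kappa|^2+n_\perp^2(\sin\theta/r-\kappa)^2$. Now $\sin\theta/r$ is the mean of $\theta'\cos\theta$ over $[0,r]$. In a ball about the origin, the norm is therefore at most

$$\max|\theta'e^{i\theta}-\kappa|\le\max|\theta'-\kappa|+\kappa\max\theta.$$

Integrate along the segment from $\mathbf r'$ to $\mathbf r$, and multiply on the right by $\Omega(\mathbf r')^\dagger$. Using $\|\Omega-1\|\le\theta$, we get

$$\Omega(\mathbf r)\Omega(\mathbf r')^\dagger=1-i\kappa\,\boldsymbol\sigma\cdot(\mathbf r-\mathbf r')+E,\qquad\|E\|\le\epsilon\big(\max(r,r')\big)\,|\mathbf r-\mathbf r'|.\tag{27}$$

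The unit matrix gives $R_{h+}+R_{h-}$, and $E$ gives $e_h$ with the bound (25).

The middle term of (27) depends only on $\mathbf r-\mathbf r'$. It is therefore a derivative of the exponential, and contributes $\kappa\,\mathrm{Tr}(\Pi_h\,\partial_jS_j)$, where $S_j=\overline\sum K[w]\,\sigma_jK[w]^\dagger$. The projector $\Pi_h$ is not differentiated. By rotational covariance,

$$S_j=\hat q_j\,(s_1+s_2\,\boldsymbol\sigma\cdot\hat{\mathbf q})+s_3\,(\sigma_j-\hat q_j\,\boldsymbol\sigma\cdot\hat{\mathbf q})+s_4\,(\hat{\mathbf q}\times\boldsymbol\sigma)_j,\tag{28}$$

with real functions $s_n(q)$. The last term has no divergence, and

$$\partial_jS_j=\Big(\partial_q+\frac2q\Big)(s_1+s_2\,\boldsymbol\sigma\cdot\hat{\mathbf q})-\frac{2s_3}{q}\,\boldsymbol\sigma\cdot\hat{\mathbf q}.$$

At $\mathbf q=q\hat{\mathbf z}$ we have

$$s_1+2hs_2=\langle h|S_z|h\rangle=R_{h+}-R_{h-},\qquad s_3=\tfrac14\mathrm{Tr}(\sigma_xS_x+\sigma_yS_y)=R_\times.$$

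This completes the proof.

The functions (23) are linear combinations of the usual five responses. Let $j^\lambda=\int d^3r\,e^{-i\mathbf q\cdot\mathbf r}wJ^\lambda$. With the conventions of ref. [10], the responses $R_{00},R_{zz},R_{0z},R_{xx},R_{xy}$ are the sums $\overline\sum$ of

$$|j^0|^2,\qquad|j^z|^2,\qquad-2\,\mathrm{Re}\,j^0j^{z*},\qquad|\mathbf j_\perp|^2,\qquad i(\mathbf j\times\mathbf j^*)_z.$$

Since $K_{\pm\pm}=j^0\pm j^z$ and $K_{-+}=j^x+ij^y$, a massless neutrino gives

$$\begin{aligned}\Lambda=\frac{\mathcal G^2q^2}{2\pi}\Big\{&R_{00}+R_{zz}+R_{0z}+R_{xx}-R_{xy}\\&+\kappa\,\partial_q\big(R_{xx}-R_{xy}-R_{00}-R_{zz}-R_{0z}\big)\\&+\frac{2\kappa}{q}\big(R_{xx}-R_{xy}-2R_{zz}-R_{0z}\big)+e_-\Big\}.\end{aligned}\tag{29}$$

The first line is the formula of ref. [10], with the constant muon wave function replaced by $w(r)$. The terms in $\kappa$ are the RLMU correction. They require no knowledge of individual final states.

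The retained correction obeys the bound (25) with $\kappa$ in place of $\epsilon$. For a light uniform sphere, eq. (18) gives $y\simeq\kappa_0r(1-r^2/5R^2)$, so $\theta'$ falls from $\kappa_0$ to $0.4\kappa_0$ across the nucleus. The choice $\kappa=0.7\kappa_0$ gives $\epsilon(R)\simeq0.3\kappa_0$. Eq. (24) is thus a leading correction with a controlled worst case, and higher accuracy calls for eq. (13).

This limitation cannot be avoided. *If the five functions (23) determine $\lambda_-$ for every current inside the nucleus, then $\theta(r)$ is linear there.*

To see this, take $\mathbf J=0$ and $wJ^0=\delta^3(\mathbf r-b\mathbf n)+\delta^3(\mathbf r-(b+d)\mathbf n)$, and average the rate over the direction $\mathbf n$. By the expansion in spherical harmonics, this average equals the sum over degenerate final levels, one for each spin $L$, reached from a spinless target. The delta functions can be regarded as limits of smooth densities.

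The responses are $R_{++}=R_{--}=R_\times=2+2j_0(qd)$ and $R_{\pm\mp}=0$, with $j_n$ the spherical Bessel functions. They do not depend on $b$. The two spin rotations have a common axis, so the exact result is

$$\lambda_h=2+2\cos\Delta\;j_0(qd)-4h\sin\Delta\;j_1(qd),\qquad\Delta=\theta(b+d)-\theta(b).\tag{30}$$

This is independent of $b$ for all $q$ and $d$ only if $\theta'$ is constant, as claimed. The term $|\theta'-\kappa|$ in (26) therefore reflects information that the five responses do not contain.

Eqs. (22) and (24) hold for any $m_\nu<Q$. For a light neutrino, expansion of (22) gives the NEMA counterpart of (29):

$$\frac{\delta\Lambda}{\Lambda}=-\frac{m_\nu^2}{4Q^2}\Big[3+\frac{2Q\,\lambda_-'}{\lambda_-}-\frac{\lambda_+}{\lambda_-}\Big]_{q=Q}+O(m_\nu^4).\tag{31}$$

We turn to the recoil observables in transitions $0\to J_f=L\ge1$. By (9), the asymmetry and polarization for a given neutrino helicity depend only on the ratio $\xi_h=T_L^{hh}/T_L^{h,-h}$, as in refs. [6,14]. Let $Y_h=T_L^{h,-h}[G]\neq0$. In the approximation (20), and to first order in $\kappa$ and $m_\nu^2$, eqs. (14) and (21) give

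$$\delta\xi_h=2h\kappa\Big[\xi_h'+2\xi_h\frac{Y_h'}{Y_h}+\frac1q\Big(2\xi_h-\frac{T_L^{-h,-h}}{Y_h}-\ell\,(1+\xi_h^2)\Big)\Big]-\frac{m_\nu^2}{2Q}\,\xi_h'.\tag{32}$$

A form factor common to all amplitudes drops out of the NEMA term. In the RLMU term it enters twice, because the flip and non-flip amplitudes are shifted in opposite directions.

An allowed transition shows this without approximation. Take $J^0=0$ and $\langle1M|\mathbf J|0\rangle=g(r)\,\mathbf e_M^*$, where $g$ is real and $\mathbf e_M$ are the spherical unit vectors. Then $K[v]=\phi_v(q)\,\boldsymbol\sigma\cdot\mathbf e_M^*$, with $\phi_v=\int vg\,j_0(qr)\,d^3r$. Eq. (7) gives

$$T_1^{h\mu}=(1-2\mu\tau)\,T_1^{h\mu}[G],\qquad\tau=\frac{\int gG\,y\,j_1(qr)\,d^3r}{\int gG\,j_0(qr)\,d^3r}.\tag{33}$$

For a massless neutrino, therefore,

$$\sqrt2\,\xi_-=\frac{1+\tau}{1-\tau},\qquad\frac{\Lambda}{\Lambda_{F=0}}=1-\frac{2\tau}{3}+\tau^2.\tag{34}$$

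For a Fermi transition, with $J^0=g(r)$ and $\mathbf J=0$, the rate factor is $(1+\tau)^2$.

These factors can be checked against beta decay. For a uniform density, to first order in $\alpha Z$ and $qR$, we find $\tau=\frac3{35}\alpha ZqR$. The rates change by $+\frac6{35}\alpha ZqR$ in the Fermi case and by $-\frac2{35}\alpha ZqR$ in the Gamow–Teller case. After crossing the neutrino momentum, these are the known terms $-\frac6{35}\alpha ZW_0R$ and $+\frac2{35}\alpha ZW_0R$ of the allowed $\beta^-$ shape factors with endpoint $W_0$ [15].

For an illustration, use the $^{12}$C parameters of section 3, with $gG$ constant inside the nucleus and zero outside. Then $\tau$ is a positively weighted mean of $y/r$, multiplied by $Rj_2(qR)/j_1(qR)=1.01$ fm. Eq. (18) gives $0.0053<\tau<0.0070$.

The rate falls by about 0.4%, and $\xi_-$ rises by 1.1–1.4%. The asymmetry $(1-\xi_-^2)/(1+\xi_-^2)$ of the neutrino with respect to the muon spin falls from $1/3$ by 3–4% of its value. These figures describe the schematic current only. A prediction for $^{12}\mathrm C\to{}^{12}\mathrm B$ requires the full current in (13).

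## 5. Discussion and conclusions

The four amplitudes per multipole found in ref. [6] are related to their nonrelativistic counterparts by a single operator. Eq. (13) accounts exactly for the additional matrix elements of refs. [6,7]. It also covers two-body currents, for which no separate recoupling is needed.

For rates, the information on individual multipoles drops out at leading order, and the correction becomes a divergence in momentum space. Eq. (29) can therefore be used with methods that produce only inclusive responses, including those summed over many-body breakup channels. The function $R_\times$ describes the interference of opposite neutrino helicities, which in ref. [6] appears in the transverse polarization of a massive neutrino. Through the small component it enters the capture rate even at $m_\nu=0$.

The natural RLMU parameter is the energy $\kappa$, compared with $q$ and with the inverse nuclear size. By (19), the slope $y/r$ is bounded independently of $Z$. This is consistent with the small corrections found numerically for heavy nuclei in ref. [7].

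The dominance of RLMU over NEMA for a light neutrino, suggested in ref. [6], is confirmed: the two momentum shifts become equal only near 15 MeV in carbon. Two other conclusions of that work need revision. The neutrino mass does not multiply the amplitudes by a universal factor. The relativistic effect does not disappear from the amplitude ratio in allowed transitions, where (34) shows it to be twice the effect on either amplitude.

All results refer to the Hamiltonian (1) with a static nucleus and with the induced pseudoscalar term kept in the four-current. Radiative corrections, nuclear recoil and Coulomb corrections to the current itself are separate inputs. For capture from an individual hyperfine level, eq. (13) remains exact, while eq. (24) does not apply because the muon and nuclear spins are correlated.

## References

1. Aker M et al (KATRIN Collaboration) 2025 *Science* **388** 180
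2. Bryman D A and Shrock R 2019 *Phys. Rev.* **D100** 073011
3. Deutsch J P, Lebrun M and Prieels R 1983 *Phys. Rev.* **D27** 1644
4. Ciechanowicz S and Popov N 1993 *Z. Phys.* **C57** 623
5. McKeen D and Pospelov M 2010 *Phys. Rev.* **D82** 113018
6. Ciechanowicz S, Oziewicz Z and Popov N 1996 *Relativistic and neutrino mass effects in partial muon capture*, arXiv:hep-ph/9603425
7. Zinner N T, Langanke K and Vogel P 2006 *Phys. Rev.* **C74** 024326
8. Haxton W C, Rule E, McElvain K and Ramsey-Musolf M J 2023 *Phys. Rev.* **C107** 035504
9. Jokiniemi L, Navrátil P, Kotila J and Kravvaris K 2024 *Phys. Rev.* **C109** 065501
10. Lovato A, Rocco N and Schiavilla R 2019 *Phys. Rev.* **C100** 035502
11. Armstrong L and Kim C W 1972 *Phys. Rev.* **C5** 672
12. Behrens H and Bühring W 1982 *Electron radial wave functions and nuclear beta-decay* (Oxford: Clarendon)
13. Walecka J D 1975 in *Muon physics* vol II, ed V W Hughes and C S Wu (New York: Academic) p 113
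14. Bernabéu J 1975 *Phys. Lett.* **B55** 313
15. Hayen L, Severijns N, Bodek K, Rozpedzik D and Mougeot X 2018 *Rev. Mod. Phys.* **90** 015008

**PACS numbers: 23.40.-s, 25.30.-c, 36.10.Ee, 14.60.St**
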